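\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{MainTheorem}{Theorem}

\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[An elementary proof of Topley's counterexample]{An elementary proof of Topley's
counterexample to the non-restricted first Kac--Weisfeiler conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first Kac--Weisfeiler conjecture expresses the largest dimension of a simple module
over a restricted Lie algebra in terms of the index. In 2016 Topley found non-restricted
Lie algebras for which the conjectured formula gives $p$, although the largest dimension
is divisible by $p^2$. In this note we prove his theorem directly, and show that the
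largest dimension is exactly $p^2$. The idea is to let the Lie algebra act on polynomials
in one variable by multiplication, translation and differentiation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$. The simple
modules of a finite dimensional Lie algebra $L$ over $\kk$ are finite dimensional, and
their dimensions have a maximum $M(L)$ (see \cite{Za54} and \cite[Ch.~5]{SF88}). For
$\chi\in L^*$ put $L_\chi=\{X\in L : \chi([X,L])=0\}$. The smallest value of
$\dim L_\chi$ is the \emph{index} $\ind L$. Kac and Weisfeiler \cite[\S 1.2]{KW71}
conjectured that every restricted $L$ satisfies
\begin{equation}\label{KW}
M(L)=p^{\frac12(\dim L-\ind L)}.
\end{equation}
This is known when some $L_\chi$ is a torus \cite[Thm.~4.4]{PS99}, and for restricted
subalgebras of $\mathfrak{gl}_n$ when $p$ is large compared with $n$ \cite{MST19}. A recent
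preprint \cite{Sh26} establishes it whenever $p>\dim L$.

Topley \cite{To17} showed that \eqref{KW} can fail if $L$ is not restricted, and further
examples were later given in \cite{MST19}. His proof is indirect. He introduces a second
Lie algebra $L'$ and proves that $U(L)\cong U(L')$, using a description of the restricted
closure of the inner derivations together with Gelfand--Kirillov dimension. He then
estimates $\ind L'$ and applies to $L'$ a result of Premet and Skryabin
\cite[\S 5.4]{PS99}, by which the right hand side of \eqref{KW} always divides the left.
We shall instead write down a simple module of the largest dimension. Apart from the finite
dimensionality recalled above, we need only Schur's lemma, the spanning half of the PBW
theorem and factorisation in $\kk[t]$.

Here are the algebras of \cite{To17}. Fix $k\geq 3$. From now on $L$ is the Lie algebra
with basis $x_1,\dots,x_k,D_0,D$ in which the span $A$ of $x_1,\dots,x_k,D_0$ is abelian and
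\begin{equation}\label{rel}
[D,x_i]=x_i\quad(1\leq i\leq k-2),\qquad [D,x_{k-1}]=x_k,\qquad [D,x_k]=[D,D_0]=0.
\end{equation}

\begin{MainTheorem}
For every $p$ and every $k\geq3$ we have $M(L)=p^2$ and $\ind L=k$. In particular
$p^2\mid M(L)$, and \eqref{KW} fails for $L$.
\end{MainTheorem}

Topley's theorem is the same statement with $p^2\mid M(L)$ in place of $M(L)=p^2$.
The algebra $L$ is not restrictable, so the conjecture in its original form is unaffected.

Our ingredients are classical. Multiplication and translation on $\kk[t]/(t^p-t)$ give the
standard counterexample to Lie's theorem in characteristic $p$ (see \cite[Ch.~II]{Ja62}).
Multiplication and differentiation on $\kk[t]/(t^p)$ give the familiar $p$-dimensional
module of the Heisenberg algebra. The module below combines the two. The upper bound uses
a central $p$-polynomial, as in \cite{Ja52}, and an eigenvector for an abelian ideal, as in
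the theory of induced modules in \cite{KW71} and \cite[Ch.~5]{SF88}.

\section{Simple modules of maximal dimension}

We first bound the dimensions of the simple modules, and then show that the bound is attained.

\begin{Lemma}\label{upper}
Every simple $L$-module $V$ has dimension at most $p^2$.
\end{Lemma}

\begin{proof}
For every $n\geq2$ the map $\ad(D)^n$ fixes $x_1,\dots,x_{k-2}$ and kills the other basis
vectors of $L$. Hence $\ad(D^{p^2}-D^p)=\ad(D)^{p^2}-\ad(D)^p$ vanishes on $L$. So
$D^{p^2}-D^p$ is central in $U(L)$, and it acts on $V$ as a scalar by Schur's lemma.
Since $A$ is abelian, it has a common eigenvector $v\neq0$ in $V$. The PBW theorem gives
$U(L)=\kk[D]\,U(A)$, so $V=U(L)v=\kk[D]v$. Thus $V$ is spanned by
$v,Dv,\dots,D^{p^2-1}v$.
\end{proof}

Put $q=t^p-t=\prod_{a\in\Fp}(t-a)$. For $f\in\kk[t]$ and $1\leq i\leq k-2$ define
\[
D\cdot f=tf,\qquad x_i\cdot f=f(t-1),\qquad x_{k-1}\cdot f=-f',\qquad
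x_k\cdot f=f,\qquad D_0\cdot f=0.
\]

\begin{Proposition}\label{module}
These formulas make $\kk[t]$ an $L$-module, and the ideal $(q^p)$ is a submodule.
The quotient $\kk[t]/(q^p)$ is simple of dimension $p^2$.
\end{Proposition}

\begin{proof}
Translation commutes with differentiation, and $x_k$ and $D_0$ act as scalars. The
remaining relations in \eqref{rel} are the identities
\[
tf(t-1)-(t-1)f(t-1)=f(t-1),\qquad -tf'+(tf)'=f.
\]
So $\kk[t]$ is an $L$-module. As $q^p$ is fixed by translation and has zero derivative,
$(q^p)$ is a submodule. Its codimension is $\deg q^p=p^2$.

Let $W$ be a submodule containing $(q^p)$. Being stable under $D$, it is an ideal, generated
by a monic divisor $g$ of $q^p$. The polynomials
\[
x_1\cdot g-g=g(t-1)-g(t)\qquad\text{and}\qquad x_{k-1}\cdot g=-g'
\]
lie in $W$ and have smaller degree than $g$, so both are zero. The equation $g(t-1)=g(t)$
shows that all $a\in\Fp$ have the same multiplicity as roots of $g$. Thus $g=q^m$ with
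$0\leq m\leq p$. Since $q'=-1$, the equation $g'=0$ forces $m=0$ or $m=p$. Hence
$W=\kk[t]$ or $W=(q^p)$.
\end{proof}

\section{Calculating the index}

\begin{Lemma}\label{index}
The index of $L$ is $k$.
\end{Lemma}

\begin{proof}
Let $\chi\in L^*$. Since $A$ is abelian and $L=A\oplus\kk D$, the stabiliser $L_\chi$
contains $\{a\in A:\chi([D,a])=0\}$, which has dimension at least $\dim A-1=k$.
If $\chi(x_1)\neq0$, then $\chi([D,x_1])\neq0$, so $L_\chi$ meets the plane
$\kk D\oplus\kk x_1$ trivially. For such $\chi$ we have $\dim L_\chi\leq\dim L-2=k$.
\end{proof}

\section{Proof of the theorem}

Lemma~\ref{upper} and Proposition~\ref{module} give $M(L)=p^2$, and Lemma~\ref{index} gives
$\ind L=k$. As $\dim L=k+2$, the right hand side of \eqref{KW} equals $p$, which differs
from $M(L)$. \qed

\end{document}
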